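# Asymptotically exact Mott boundary of ultracold bosons in a synthetic gauge field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We locate the boundary of the Mott insulator of the Bose–Hubbard model in an arbitrary Abelian gauge field, with no variational ansatz and no cutoff on the occupation. Away from the tip of a lobe, we prove that the ratio of the true critical hopping to its Gutzwiller value tends to one when the latter is small compared with the on-site repulsion. The statement is uniform in the volume and in the hopping range, and the ground state is unique and gapped on the insulating side. For long-range hopping on the square lattice, a weak flux raises the critical hopping monotonically, whereas a flux $2j/q$ multiplies it by the denominator $q$.

## 1. Introduction

Neutral atoms in optical lattices can be given complex hopping amplitudes, and then behave like charges in a magnetic field. Boada, Celi, Latorre and Picó [1] studied the effect of this field on the Mott insulator. Their mean-field calculation on a $10\times10$ lattice gave a critical hopping that grows monotonically with the flux. On a $3\times3$ lattice, a tensor network of bond dimension two changed the mean-field answer only slightly.

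This article has two aims. The first is to prove that the mean-field shift survives arbitrary entanglement and the thermodynamic limit, and to identify the small parameter responsible. The second is to obtain the resulting dependence on the flux for the exact model.

The strong-coupling expansion [2] and the Gutzwiller ansatz [3] both tie the boundary to the edge of the Hofstadter spectrum [4], which is not monotonic. Neither controls its error, and Ref. [3] leaves open whether correlations erase this structure.

On the rigorous side, stability theorems [5,6] give a gap at small hopping but do not locate the boundary. Fernández, Fröhlich and Ueltschi [7] found the critical line to first order, with explicit errors, near one corner of the first lobe. They assumed zero flux and at most two atoms per site, and expected the result to extend to unbounded occupations. At zero flux, the energy per site is known to approach its mean-field value at large coordination number [8], and the mean-field functional itself has been analysed rigorously [9]. Convergence of the energy does not imply a gap or an exactly integer filling. To our knowledge, no earlier result follows the insulator up to a flux-dependent boundary.

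Our proof uses the familiar description of the insulator by particle and hole bosons [10], and Yarotsky's treatment of relatively bounded perturbations [5]. The new step is a local decomposition into positive terms that is valid for all occupations, and uniformly from strong coupling to long range.

Section 2 defines the model and Section 3 states the theorem. Sections 4 and 5 prove it, using a stability lemma established in the Appendix. Section 6 works out the dependence on the flux.

## 2. Lattice bosons in a synthetic gauge field

Let $\Lambda$ be a finite set of sites, divided into cells labelled by points of $\mathbb Z^d$, with at most $M$ sites per cell. The Hamiltonian is

$$
H=-\sum_{x,y}t_{xy}a_x^\dagger a_y+\sum_x\Big[\frac U2N_x(N_x-1)-\mu N_x\Big].\tag{1}
$$

The matrix $t$ is Hermitian, has zero diagonal, and only connects cells that coincide or touch. Its phases are arbitrary. The model of Ref. [1] has $d=2$ and $M=1$. Hopping of range $R$ corresponds to $M=R^d$.

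Fix a filling $n\ge1$ and a chemical potential $(n-1)U<\mu<nU$. Define

$$
\varepsilon_+=nU-\mu,\qquad \varepsilon_-=\mu-(n-1)U,\qquad
\frac1\gamma=\frac{n+1}{\varepsilon_+}+\frac n{\varepsilon_-}.\tag{2}
$$

Thus $\varepsilon_\pm\ge\gamma$, and $1/\gamma$ is the susceptibility of one site. As $\mu$ varies, $\gamma$ takes all values in $(0,U/\kappa]$, where $\kappa=(\sqrt{n+1}+\sqrt n)^2$. The maximum occurs only at the tip, $\mu_*=(\sqrt{n(n+1)}-1)U$.

Let $\lambda=\lambda(t)$ be the largest eigenvalue of $t$, which is gauge invariant. The Gutzwiller insulator becomes unstable at $\lambda=\gamma$ [3].

## 3. The boundary of the insulating phase

**Theorem.** *Fix $d$, $n$, $\Gamma\ge1$ and $0<\delta<1$. There are $\eta_0,g>0$, depending only on these numbers, such that the following holds whenever*

$$
|t_{xy}|\le\frac{\Gamma\gamma}M,\qquad \eta:=\frac{\gamma}{UM}\le\eta_0 .\tag{3}
$$

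*(a) If $\lambda\le(1-\delta)\gamma$, the ground state is unique, contains exactly $n|\Lambda|$ atoms, and is separated from the rest of the spectrum by at least $g\gamma$.*

*(b) If $(1+\delta)\gamma\le\lambda\le(1-\delta)U/\kappa$, no ground state contains $n|\Lambda|$ atoms.*

Now write $t=JT$, with $|T_{xy}|\le1$ and $\lambda(T)\ge M/\Gamma$. Let $J_c$ be the supremum of the couplings up to which the ground state remains unique with $n|\Lambda|$ atoms. The Gutzwiller prediction is $J_G=\gamma/\lambda(T)$.

**Corollary.** *Suppose $(1+\delta)\gamma\le(1-\delta)U/\kappa$. If $J_G/U$ is below a positive constant depending only on $d,n,\Gamma,\delta$, then*

$$
|J_c/J_G-1|\le\delta .\tag{4}
$$

Indeed, $\eta\le3^dJ_G/U$, and for $J\le(1+\delta)J_G$ the first condition in (3) holds with $2\Gamma$ in place of $\Gamma$.

## 4. Determination of the ground state in a Bogoliubov frame

In this section we assume the hypotheses of (a). The constants $c,C>0$ depend only on $d,n,\Gamma,\delta$, and inequalities between operators are meant as quadratic forms. By (3),

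$$
\|t\|\le C\gamma,\qquad (t^2)_{xx}\le C\eta\gamma U .\tag{5}
$$

Hence any function with $|F(\xi)|\le C\xi^2$ satisfies $|F(t)_{xx}|\le C\eta\gamma U$.

### 4.1. Particles and holes

Relative to occupation $n$, occupation $n\pm k$ costs $\varepsilon_{\pm k}=k\varepsilon_\pm+Uk(k-1)/2$. At each site, introduce a boson $c_k$ for every integer $k\ge-n$, $k\ne0$. Identify $|n\rangle$ with the vacuum and $|n+k\rangle$ with $c_k^\dagger|n\rangle$. We call states with two or more of these bosons on a site unphysical. Put

$$
p=c_1,\qquad h=c_{-1},\qquad E=\sum_k\varepsilon_kc_k^\dagger c_k,\qquad Q=1-|n\rangle\langle n|\le E/\gamma .
$$

For $k\ge1$ define

$$
A|n+k\rangle=\sqrt{\tfrac{n+k}{n+1}}\,|n+k-1\rangle,\qquad
B|n-k\rangle=\sqrt{\tfrac{n-k+1}{n}}\,|n-k+1\rangle ,
$$

and let $A$ and $B$ vanish on all other occupation states, including the unphysical ones. Then $a=\sqrt{n+1}\,A+\sqrt n\,B^\dagger$ on physical states, and we use this formula to extend $a$. The operator

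$$
\hat H=\sum_xE_x-\sum_{x,y}t_{xy}a_x^\dagger a_y
$$

preserves the physical subspace and agrees there with $H$ up to a constant. Direct evaluation gives

$$
[A,B]=0,\qquad 1-Q\le[A,A^\dagger]\le1,\qquad 1-2Q\le[B,B^\dagger]\le1 .\tag{6}
$$

Let $\Pi$ project onto the complement of the span of $|n\rangle$ and $|n\pm1\rangle$. Set

$$
W=E-\varepsilon_+A^\dagger A-\varepsilon_-B^\dagger B,\qquad X=A-p,\qquad Y=B-h .
$$

For $k\ge2$ we have $(n+k)/(k(n+1))\le3/4$, and the analogous ratio for holes is at most $1/2$. Also, $X$ and $Y$ vanish on the range of $1-\Pi$, while their adjoints annihilate $|n\rangle$. Therefore

$$
\tfrac14E\Pi\le W\le E\Pi,\qquad
\varepsilon_+X^\dagger X+\varepsilon_-Y^\dagger Y\le CW,\qquad
XX^\dagger+YY^\dagger\le CE/\gamma .\tag{7}
$$

Thus the positive energy $W$ controls the failure of $A$ and $B$ to be bosons.

### 4.2. A transformation of finite range

For $\xi$ in the spectrum of $t$, consider the $2\times2$ matrix

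$$
\mathcal M(\xi)=\mathcal E-\xi\,ee^T,\qquad \mathcal E=\mathrm{diag}(\varepsilon_+,\varepsilon_-),\qquad e=(\sqrt{n+1},\sqrt n)^T .
$$

Cauchy–Schwarz gives $ee^T\le\mathcal E/\gamma$, so $\delta\mathcal E\le\mathcal M\le C\mathcal E$. Congruence by $\begin{pmatrix}\cosh z&\sinh z\\ \sinh z&\cosh z\end{pmatrix}$ diagonalizes $\mathcal M$ when

$$
e^{4z}=\frac{1-y/\kappa}{1-\kappa y},\qquad y=\xi/U\in[-C,(1-\delta)/\kappa].
$$

Since $|z|\le C\gamma/U$, the resulting diagonal entries lie between $\delta\varepsilon_\pm$ and $C\varepsilon_\pm$.

The functions $(e^{\mp z}-1)/y$ are analytic near this fixed interval. By Bernstein's approximation theorem, there are real polynomials $\sigma,\sigma'$ of degree at most $D$ with

$$
|\sigma-e^{-z}|+|\sigma'-e^{z}|\le C\theta|y|,\qquad\theta=e^{-cD}.
$$

With $s=1-\sigma\sigma'$, define

$$
u=\tfrac12[\sigma+\sigma'(1+s)]+is,\qquad v=\tfrac12[\sigma-\sigma'(1+s)],\qquad
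S=\begin{pmatrix}u&v\\ v&\bar u\end{pmatrix}.
$$

Then $|u|^2-v^2=1$ exactly. Moreover, $u$ and $v$ differ from $\cosh z$ and $-\sinh z$ by at most $C\theta|y|$. Consequently, for $D$ large,

$$
\mathcal M=S^\dagger\begin{pmatrix}\omega_+&\rho\\ \bar\rho&\omega_-\end{pmatrix}S,\qquad
\frac\delta2\le\frac{\omega_\pm}{\varepsilon_\pm}\le C,\qquad|\rho|\le C\theta|\xi| ,\tag{8}
$$

where all entries are polynomials in $\xi$.

Approximate $\sqrt{x-\delta/4}$ on $[\delta/2,C]$ by a real polynomial $P$ of degree $D$, and put $P_\pm=\sqrt{\varepsilon_\pm}\,P(\omega_\pm/\varepsilon_\pm)$. After decreasing $c$ if necessary,

$$
\omega_\pm=\tfrac\delta4\varepsilon_\pm+P_\pm^2+\rho_\pm,\qquad|\rho_\pm|\le C\theta\varepsilon_\pm .\tag{9}
$$

From now on these polynomials are evaluated at $t$, and act on the site index. Define

$$
\begin{pmatrix}\tilde p\\ \tilde h^\dagger\end{pmatrix}=S\begin{pmatrix}p\\ h^\dagger\end{pmatrix},\qquad
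\begin{pmatrix}\tilde A\\ \tilde B^\dagger\end{pmatrix}=S\begin{pmatrix}A\\ B^\dagger\end{pmatrix}.
$$

The modes $\tilde p,\tilde h$ are canonical bosons, and $p=\bar u\tilde p-v\tilde h^\dagger$. From (5),

$$
U\|v\|^2\le C\gamma,\qquad U(v^2)_{xx}\le C\eta\gamma,\qquad U|(v\bar u)_{xx}|\le C\eta\gamma .\tag{10}
$$

In the last bound, the term linear in $t$ drops out because $t_{xx}=0$.

Group the cells into cubic blocks $b$ of side $L=20D^2$. Each of the above matrices then connects only equal or touching blocks. We factorize the Hilbert space over blocks using the modes $\tilde p_x$, $\tilde h_x$ and $c_{k,x}$, $|k|\ge2$. An operator on an original site acts only on nearby factors.

Write $|O|_b^2=\sum_{x\in b}O_x^\dagger O_x$ and $E_b=\sum_{x\in b}E_x$, and similarly for $W_b$. A subscript $(b)$ denotes a sum over the blocks within a fixed distance of $b$, independent of $D$. Our reference energy is

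$$
K_b=\varepsilon_+|\tilde p|_b^2+\varepsilon_-|\tilde h|_b^2+\sum_{|k|\ge2}\varepsilon_k|c_k|_b^2 .
$$

It has a unique zero-energy state on its block, and a gap of at least $\gamma$.

### 4.3. Local estimates

For a matrix $F$ connecting only equal or touching blocks, with entrywise conjugate $F^*$, we use

$$
|FO|_b^2\le\|F\|^2|O|_{(b)}^2,\qquad
|FO^\dagger|_b^2=|F^*O|_b^2+\sum_{x\in b}\big[(F^*O)_x,(FO^\dagger)_x\big].\tag{11}
$$

We claim that

$$
E_b\le CK_{(b)}+C\eta ML^d\gamma ,\tag{12}
$$

$$
\varepsilon_+|\tilde A-\tilde p|_b^2+\varepsilon_-|\tilde B-\tilde h|_b^2\le CW_{(b)}+C\eta E_{(b)},\tag{13}
$$

$$
W_b\le CK_{(b)}+C\eta E_b+C\eta L^d\gamma .\tag{14}
$$

We treat the particle terms, the hole terms being symmetric.

For (12), insert $p=\bar u\tilde p-v\tilde h^\dagger$ and use (10) and (11). A block has at most $ML^d$ sites.

For (13), write $\tilde A-\tilde p=uX+vY^\dagger$. The first term is controlled by (7). For the second, (7), (10) and (11) give

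$$
\varepsilon_+|vY^\dagger|_b^2\le C\gamma|Y|_{(b)}^2+C\eta\gamma|Y^\dagger|_{(b)}^2\le CW_{(b)}+C\eta E_{(b)} .
$$

For (14), start from

$$
W\le E\Pi=\sum_{|k|\ge2}\varepsilon_kc_k^\dagger c_k+\varepsilon_+p^\dagger Qp+\varepsilon_-h^\dagger Qh .
$$

In $Q_xp_x$, the part $(\bar u\tilde p)_x$ contributes at most $CK_{(b)}$. The other part is $Z^\dagger=(v\tilde h^\dagger)_x=(v^2p+v\bar uh^\dagger)_x$. Split $Z=Z_0+Z_1$, where $Z_0$ contains the original modes at $x$.

By (10), the coefficients of $Z_0$ are at most $C\eta\gamma/U$, and so is the number $[Z_1,Z_1^\dagger]$. Since $Z_1$ commutes with $Q_x$,

$$
\|Q_xZ_1^\dagger\psi\|^2\le\|Z_1\psi\|^2+C(\eta\gamma/U)\|Q_x\psi\|^2 .
$$

Substituting $Z_1=Z-Z_0$ yields

$$
\varepsilon_+ZQ_xZ^\dagger\le CUZ^\dagger Z+C\eta E_x+C\eta^2(\gamma^2/U)(1+E_x/\gamma).
$$

Sum over $x\in b$. The first term gives at most $C\gamma|\tilde h|^2_{(b)}$, and $\eta M=\gamma/U\le1$ bounds the rest. This proves (14).

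Finally, set

$$
G_b=W_b+\varepsilon_+|\tilde A|_b^2+\varepsilon_-|\tilde B|_b^2,\qquad\beta=C(\theta+\eta)L^d .
$$

Equations (7) and (12)–(14) imply

$$
K_b\le CG_{(b)}+\beta(K_{(b)}+\gamma),\qquad G_b\le CK_{(b)}+\beta\gamma .\tag{15}
$$

We can make $\beta$ arbitrarily small by choosing first $D$ large and then $\eta_0$ small.

### 4.4. Decomposition of the Hamiltonian

Keeping the order of the operators, we have the identity

$$
\hat H=\sum_x\big(W_x-\varepsilon_-[B_x,B_x^\dagger]\big)+(A^\dagger,B)\,\mathcal M(t)\begin{pmatrix}A\\B^\dagger\end{pmatrix}.
$$

Insert (8) and reorder $\tilde B\omega_-\tilde B^\dagger$, using $[A,B]=0$. The result is

$$
\hat H=\sum_x(W_x+V_x)+\tilde A^\dagger\omega_+\tilde A+\tilde B^\dagger\omega_-^T\tilde B+\big(\tilde A^\dagger\rho\tilde B^\dagger+\text{h.c.}\big),
$$

where

$$
V_x=(|u|^2\omega_--\varepsilon_-)_{xx}[B_x,B_x^\dagger]-(v^2\omega_-)_{xx}[A_x,A_x^\dagger].
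$$

The lower right entry of (8) shows that $|u|^2\omega_--\varepsilon_-=-n\xi+O(\xi^2/U)$. Also $v^2\omega_-=O(\xi^2/U)$. Since $t_{xx}=0$, both coefficients in $V_x$ are at most $C\eta\gamma$. By (6), $V_x$ differs from a constant by at most $C\eta E_x$.

Using (9), we obtain, up to a constant,

$$
\hat H=\sum_b\Big[W_b+\tfrac\delta4\big(\varepsilon_+|\tilde A|_b^2+\varepsilon_-|\tilde B|_b^2\big)+|P_+\tilde A|_b^2+|P_-^T\tilde B|_b^2+R_b\Big].\tag{16}
$$

Here $R_b$ collects the nonconstant parts of the $V_x$ and the Hermitian parts of the terms containing $\rho_\pm$ or $\rho$, with first index in $b$.

The $\rho_\pm$ terms are bounded by $C\theta G_{(b)}$. The $\rho$ term is bounded, with either sign, by

$$
\theta\gamma|\tilde A|_b^2+(\theta\gamma)^{-1}|\rho\tilde B^\dagger|_b^2\le C\theta G_{(b)}+C\theta L^d\gamma .
$$

For this we used (11), whose commutator term is at most $\sum_{x\in b}(|\rho u|^2)_{xx}\le C\theta^2L^d\gamma^2$ by (5) and (6). Altogether,

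$$
\pm R_b\le C\beta(K_{(b)}+\gamma).\tag{17}
$$

## 5. Determination of the transition point

We need the following variant of Theorem 2 of Ref. [5]. That theorem assumes translation invariance, so we prove the variant in the Appendix.

**Lemma.** *Let $b$ range over a finite subset of $\mathbb Z^d$. On each tensor factor let $K_b\Omega_b=0$ and $K_b\ge1-|\Omega_b\rangle\langle\Omega_b|$, with $\|\Omega_b\|=1$. Let $\phi_b$ be symmetric forms acting within distance $r$ of $b$, such that*

$$
0\le\phi_b\le C_0\sum_{|b'-b|\le r}K_{b'}+\beta .
$$

*For small $\beta$, the operator $\sum_b(K_b+\phi_b)$ has a unique ground state, a gap at least $g$, and $\langle K_b\rangle\le C\beta$ in that state. The threshold on $\beta$ and the constants $g,C>0$ depend only on $d,r,C_0$.*

### 5.1. Proof of (a)

Apart from $R_b$, the bracket in (16) lies between $\delta G_b/4$ and $CG_{(b)}$. Share $\delta G_b/4$ equally among the nearby blocks. By (15) and (17), this gives $\hat H=\text{const}+\sum_bH_b$, with

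$$
cK_b-C\beta(K_{(b)}+\gamma)\le H_b\le CK_{(b)}+C\beta\gamma .
$$

Add $C\beta(K_{(b)}+\gamma)$ to $H_b$. To compensate, subtract from each $H_b$ the total multiple of $K_b$ that has been added, which is $O(\beta)$. Now separate off $cK_b/2$. For small $\beta$ the remainder is nonnegative, and the Lemma applies after division by $c\gamma/2$. Thus $\hat H$ has a unique ground state and a gap $g\gamma$.

The same conclusion holds with $t$ replaced by $st$, for $0\le s\le1$. The physical states with $n|\Lambda|$ atoms form an invariant subspace. The lowest energies in this subspace and in its complement are finite infima of affine functions of $s$, and hence are continuous on $[0,1]$. They never coincide, and the first is lower at $s=0$. The ground state therefore remains in this subspace, which proves (a). ∎

The Lemma and (12) also show that $m_x=\langle|N_x-n|\rangle$ satisfies, in every cell,

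$$
\sum_{x\in\text{cell}}m_x\le C\beta M .\tag{18}
$$

### 5.2. Proof of (b)

Choose $\mu'$ so that $\gamma(\mu')=\lambda/(1-\delta)$. This value lies between $\gamma$ and $C\gamma$, so (a) applies at $\mu'$. Its ground state $\Psi$ obeys (18). It is also the lowest state with $n|\Lambda|$ atoms at chemical potential $\mu$.

Let $f$ be a normalized eigenvector with $tf=\lambda f$. Since $\lambda\ge\gamma$, Cauchy–Schwarz gives

$$
|f_x|^2\le\frac CM\sum_y|f_y|^2,\tag{19}
$$

where $y$ runs over the cell of $x$ and the cells touching it. Define $O=\sum_xf_xo_x$, with

$$
o=\alpha_+|n+1\rangle\langle n|-\alpha_-|n\rangle\langle n-1|,\qquad
\alpha_+=\frac{\gamma\sqrt{n+1}}{\varepsilon_+},\qquad\alpha_-=\frac{\gamma\sqrt n}{\varepsilon_-}.
$$

If $\Psi$ were a ground state at $\mu$, with energy $E_0$, we would have

$$
\mathcal D:=\langle[O^\dagger,[H,O]]\rangle=\langle O^\dagger(H-E_0)O\rangle+\langle O(H-E_0)O^\dagger\rangle\ge0 .
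$$

First evaluate the double commutator in the product state $\bigotimes_x|n\rangle$. The on-site terms give $\alpha_+^2\varepsilon_++\alpha_-^2\varepsilon_-=\gamma$. The hopping gives $-\lambda$, because $\langle n|[a,o]|n\rangle=1$, whereas $a$ and $[a^\dagger,o]$ have zero mean.

Now pass to $\Psi$. Each on-site term is $|f_x|^2$ times a diagonal operator of norm at most $C\gamma$. Each hopping term contains two one-site factors. One has norm at most $C$, and the other either has norm at most $C$ or equals $a$ or $a^\dagger$. Inserting $1=|n\rangle\langle n|+Q$ at both sites changes their expectation by at most $C(\sqrt{m_x}+\sqrt{m_y})$. The total change is therefore at most

$$
C\gamma\sum_x|f_x|^2\sqrt{m_x}+C\sum_{x,y}|t_{xy}|\big(|f_x|^2+|f_y|^2\big)\big(\sqrt{m_x}+\sqrt{m_y}\big)\le C\gamma\sqrt\beta ,
$$

by (3), (18) and (19). Hence $\mathcal D\le-\delta\gamma+C\gamma\sqrt\beta<0$, a contradiction. ∎

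For a uniform flux, the loss of integer filling is macroscopic. Suppose that $t$ restricted to a fixed box already has an eigenvalue at least $(1+\delta)\gamma$, and build $O$ from its eigenvector. The unitary $e^{s(O-O^\dagger)}$ changes the energy by $s^2\mathcal D+O(s^3)$, uniformly in $\Lambda$. Applying such unitaries in separated translates of the box lowers the energy by an amount proportional to $|\Lambda|$. By comparison with $\mu'$, a state with $N$ atoms can gain at most $|\mu-\mu'|\,\big|N-n|\Lambda|\big|$ relative to $\Psi$. The ground-state density therefore stays a positive distance from $n$.

## 6. Results

We now take $d=2$, and denote the flux per plaquette by $\Phi$. Let $\lambda_\Phi$ be the top of the Hofstadter spectrum. In particular [4],

$$
\lambda_0=4,\qquad\lambda_{1/3}=1+\sqrt3,\qquad\lambda_{1/2}=2\sqrt2 .
$$

Unless a finite lattice is specified, the volume tends to infinity first, through boxes. The formulas hold for both the upper and the lower limit of $J_c$.

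**Nearest-neighbour hopping.** For the Hamiltonian of Ref. [1], the Corollary applies as $\mu$ approaches either corner of any lobe. It gives

$$
J_c=\frac{\mu-(n-1)U}{n\lambda_\Phi}\,(1+o(1))\quad\text{and}\quad
J_c=\frac{nU-\mu}{(n+1)\lambda_\Phi}\,(1+o(1))
$$

at the lower and upper corners respectively, uniformly in $\Phi$. For a nonuniform field one replaces $\lambda_\Phi$ by $\lambda(T)$. At zero flux, this establishes the leading-order critical line expected in Ref. [7] for unbounded occupations. It also shows that, near the corners,

$$
J_c(1/3)>J_c(1/2)>J_c(0).
$$

The flux does enlarge the insulator, but the monotonicity reported in Ref. [1] fails on large lattices.

**The mean-field curve as a limit.** Replace each site of the square lattice by $M$ sites, and join all pairs in adjacent cells with the original phase. For every $\mu\ne\mu_*$ in the lobe,

$$
\lim_{M\to\infty}MJ_c=\gamma/\lambda_\Phi ,
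$$

again uniformly in $\Phi$. The same holds on any finite lattice, with its own largest eigenvalue. At $\mu=U/2$ and $n=1$ we have $\gamma=U/6$. On the open $10\times10$ lattice at zero flux the limit is $U/(24\cos(\pi/11))\approx0.043\,U$, the value found in Ref. [1].

**Hopping of range $R$.** Let $w:[0,\infty)\to[0,1]$ be continuous, not identically zero, and zero beyond $1$. On $\mathbb Z^2$ take straight-line Peierls phases,

$$
T_{xy}=w(|x-y|/R)\,e^{i\pi\Phi\,x\wedge y}\qquad(x\ne y).
$$

Fix coprime integers $j$ and $q\ge1$, and a real number $|\nu|\le1/(2\pi)$. Then, for every $\mu\ne\mu_*$ in the lobe,

$$
\lim_{R\to\infty}\frac{J_c(2j/q+\nu/R^2)}{J_c(0)}=q\,\frac{I(0)}{I(\nu)},\qquad
I(\nu)=\int_{\mathbb R^2}w(|x|)\,e^{-\pi|\nu||x|^2/2}\,d^2x .\tag{20}
$$

By the Corollary with $M=R^2$, it suffices to prove that $\lambda(T)/R^2\to I(\nu)/q$.

The rational part of the phase depends only on the residues $s,s'$ of $x,y$ modulo $q$. It forms the Hermitian $q^2\times q^2$ matrix $e^{2\pi i(j/q)s\wedge s'}$. This matrix has square $q^2\mathbb 1$ and positive trace, so its norm and its largest eigenvalue both equal $q$.

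Moving $x$ and $y$ within their $q\times q$ squares changes the remaining kernel by a gauge transformation and a uniformly $o(1)$ error. Each row has $O(R^2)$ entries, so the error in norm is $o(R^2)$. Identify lattice functions with step functions. Up to a gauge transformation and an $o(1)$ error, $T/R^2$ is then $q^{-2}$ times the tensor product of the above matrix with the operator on $L^2(\mathbb R^2)$ whose kernel is $w(|x-y|)e^{i\pi\nu\,x\wedge y}$.

For $\nu=0$, this operator has norm and spectral maximum $I(0)$. Otherwise it is a rotation-invariant average of displacement operators. It is therefore diagonal in the Landau levels, with eigenvalues

$$
\int w(|x|)\,e^{-\zeta/2}L_k(\zeta)\,d^2x,\qquad\zeta=\pi|\nu||x|^2\le\tfrac12 ,
$$

where $L_k$ is a Laguerre polynomial. For $k\ge1$, Laguerre's equation gives Sonin's identity

$$
\big(L_k^2+\zeta L_k'^2/k\big)'=(2\zeta-1)L_k'^2/k .
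$$

Thus $|L_k|\le1$ on $[0,1/2]$. The level $k=0$ gives both the norm and the maximum, $I(\nu)$, which proves (20).

With $j=0$ and $q=1$, Eq. (20) increases strictly with $|\nu|$. This is the monotonic shift of Ref. [1] in the weak-field regime, including at $\mu=U/2$. At finite flux the behaviour is different. The fluxes $1/4$, $1/3$, $2/5$ and $1/2$ enhance $J_c$ by the factors $8$, $6$, $5$ and $4$, and every rational flux is a cusp of the limiting curve.

## 7. Conclusion

Whenever a single hopping amplitude at the predicted transition is small compared with $U$, the gauge field enters the leading-order Mott boundary only through the largest eigenvalue of the hopping matrix. This holds for all the hopping matrices of the Corollary, in arbitrarily large systems, with no restriction on entanglement or occupation. For long-range hopping, the shift found in Ref. [1] is monotonic at weak flux, and at rational flux it can be arbitrarily large.

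We have not evaluated $\eta_0$, and so make no claim about nearest-neighbour hopping at $\mu=U/2$. The upper bound on $J_c$ excludes the tip of the lobe. We prove that the insulator ends at the stated point, but not that the phase beyond it is superfluid.

## Appendix. Proof of the Lemma

We follow the inclusion–exclusion and blocking scheme of Ref. [5]. Write $K=\sum_bK_b$, $\Omega=\bigotimes_b\Omega_b$ and $H=K+\sum_b\phi_b$. By adding trivial factors, we may assume that the blocks fill a box.

Let $\mathbb D$ be the complex disc with diameter $[-a,2]$, where $a>0$ is small in terms of $d,r,C_0$. For $w_b\in\mathbb D$, the forms $H(w)=K+\sum_bw_b\phi_b$ are closed and sectorial, and

$$
\operatorname{Re}H(w)\ge K/2-\beta\,\#\{b:w_b\ne0\}.\tag{A.1}
$$

Their semigroups are holomorphic in $w$ [11], and (A.1) bounds their norms.

**An isolated region.** Consider a system of at most $m$ blocks, and fix $\tau\ge4$. We claim that

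$$
\big\|e^{-\tau H(w)}-|\Omega\rangle\langle\Omega|\big\|\le\vartheta_1:=e^{-\tau/4}+C_m\tau\sqrt\beta\tag{A.2}
$$

for small $\beta$. Put $Q=1-|\Omega\rangle\langle\Omega|$ and $V=\sum w_b\phi_b$. The operator $K+QVQ$ and its adjoint annihilate $\Omega$, and its real part is at least $K/4$. Its semigroup thus obeys (A.2) without the last term.

Cauchy–Schwarz for the positive forms $\phi_b$ bounds $V'=V-QVQ$ by $C_m\sqrt\beta\,(K+1)$. Hence $K+QVQ+\zeta V'$ has real part at least $-1/\tau$ for $|\zeta|\le(C_m\tau\sqrt\beta)^{-1}$. The Schwarz lemma in $\zeta$ gives (A.2), after enlarging $C_m$.

**Expansion of one time step.** Group the blocks into cubes of side $2rl$. For a set $\mathcal J$ of cubes, let $H_{\mathcal J}$ contain $K$ and only those $\phi_b$ with $b$ in a cube of $\mathcal J$. Then

$$
e^{-\tau H}=\sum_{\mathcal I}T_{\mathcal I},\qquad
T_{\mathcal I}=\sum_{\mathcal J\subset\mathcal I}(-1)^{|\mathcal I\setminus\mathcal J|}e^{-\tau H_{\mathcal J}} .
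$$

Choose $\mathcal I'\subset\mathcal I$, with $|\mathcal I'|\ge3^{-d}|\mathcal I|$, whose cubes have congruent labels modulo three. Surround each $i\in\mathcal I'$ by $l$ concentric shells of thickness $2r$. Shells belonging to different $i$ are disjoint.

Multiply the $\phi_b$ in shell $j$ around $i$ by $w(\zeta_{ij})$. Here $w$ is a Möbius map from the unit disc onto $\mathbb D$, with $w(0)=0$ and $w(\alpha)=1$ for some $0<\alpha<1$.

Fix $\mathcal J\setminus\mathcal I'$, and let $F(\zeta)$ be the alternating sum over $\mathcal J\cap\mathcal I'$. For small $\beta$, (A.1) gives $\|F\|\le4^{|\mathcal I|}$.

If some $\zeta_{ij}$ vanishes, the region inside the middle of that shell decouples. By (A.2), the alternating sum over the membership of $i$ then cancels the leading projector. If this happens for $k$ different cubes $i$, the tensor product structure gives $\|F\|\le4^{|\mathcal I|}\vartheta_1^k$.

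We need $F$ at $\zeta_{ij}=\alpha$. For each $i$, split its Taylor series in $\zeta_{i1},\dots,\zeta_{il}$ by total degree.

- By Cauchy's formula in a common scaling variable, the terms of degree at least $l$ are an integral of $F$ against a measure of total variation at most $\alpha^l/(1-\alpha)$.
- There are at most $4^l$ monomials of lower degree, and each omits a variable. Its coefficient is a Cauchy integral over a torus on which that variable is zero.

Applying this for every $i$, and summing over $\mathcal J\setminus\mathcal I'$, yields

$$
\|T_{\mathcal I}\|\le8^{|\mathcal I|}\Big(\frac{\alpha^l}{1-\alpha}+4^l\vartheta_1\Big)^{|\mathcal I'|}\le\vartheta^{|\mathcal I|}.
$$

Here $\vartheta$ is as small as we wish, provided we choose $l$ large, then $\tau$ large, and then $\beta$ small.

On a cube $i$ that does not meet or touch $\mathcal I$, the operator $T_{\mathcal I}$ acts as $e^{-\tau K_i}=|\Omega_i\rangle\langle\Omega_i|+O(e^{-\tau})$. Expanding these factors gives

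$$
e^{-\tau H}=\sum_{\mathcal S}X_{\mathcal S}\otimes|\Omega\rangle\langle\Omega|_{\mathcal S^c},\qquad
\|X_{\mathcal S}\|\le\vartheta_2^{|\mathcal S|},\qquad
\vartheta_2=2\max\big(\vartheta^{3^{-d}},e^{-\tau}\big).
$$

The operators $X_{\mathcal S}$ factorize over the connected components of $\mathcal S$, and $X_\emptyset=1$.

**The gap.** Let $\psi=\Omega+\psi_1$ and $\psi'=\Omega+\psi_1'$, where the corrections have norm at most $\vartheta_2^{\#\text{cubes}}$. Then $\langle\psi,e^{-N\tau H}\psi'\rangle$ is the partition function of a gas of connected sets of space-time cubes, with weights bounded by $\vartheta_2^{\text{size}}$. A factor $\psi_1$ or $\psi_1'$ is counted as occupying a whole boundary slice.

For $\vartheta_2$ small in terms of $d$, the Kotecký–Preiss theorem [12] expresses the logarithm as an absolutely convergent sum over clusters. Those through a given point and of size at least $s$ contribute at most $e^{-2s}$. Translation invariance in time therefore gives

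$$
\langle\psi,e^{-N\tau H}\psi'\rangle=e^{-N\tau E_0}\,F_1(\psi)F_2(\psi')\big(1+O(e^{-N/2})\big).
$$

The number $E_0$ is independent of $\psi,\psi'$, and $F_1,F_2$ do not vanish. The implied constant may depend on the volume, but the rate does not.

Such vectors span the Hilbert space. By the spectral theorem, $E_0$ is the lowest eigenvalue and the gap is at least $1/(2\tau)$. The matrix elements of the eigenprojection factorize, so it has rank one.

**The local energy.** Let $y_j$ be the ground-state expectation of $\sum_{|b-b_0|\le j}K_b$. Tracing out these blocks and replacing them by $\Omega$ cannot lower the energy. Since $\phi_b\ge0$, this implies

$$
y_j\le C(y_{j+2r}-y_j)+C\beta(1+j)^d .
$$

Thus $y_j\le\frac C{C+1}\,y_{j+2r}+\beta(1+j)^d$. The sequence $y_j$ is bounded in finite volume, so iteration gives $y_0\le C\beta$. ∎
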